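\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\im}{\operatorname{Im}}

\title{The spectrum of singularities of polygonal vortex filament trajectories at irrational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the H\"older exponent of
\[
R_{x_0}(t)=\sum_{n\ne0}\frac{e^{2\pi i(n^2t+nx_0)}}{n^2}
\]
at every irrational $t$, for every $x_0$. For every irrational $x_0$ we find the range of the exponent, the spectrum of singularities for $\alpha\le3/4$, and the intermittency exponents. This replaces the bounds of Banica, Eceizabarrena, Nahmod and Vega by an exact formula, which agrees with the expected law $4\alpha-2$ only when $x_0$ is a Liouville number. The spectrum also has a second part, beyond $3/4$, caused by the zeros of the Jacobi theta function. We compute this part, and hence the whole spectrum, for almost every $x_0$ and for every Liouville number.
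\end{abstract}

\maketitle

\section{Introduction}

When a polygonal vortex filament with many sides moves by the binormal flow, the rescaled trajectory of the point with parameter $x_0$ is described in the limit, up to an affine function of time, by
\[
R_{x_0}(t)=\sum_{n\ne0}\frac{e^{2\pi i(n^2t+nx_0)}}{n^2}.
\]
This was observed numerically at the corners by de la Hoz and Vega \cite{HV}, and proved for suitable polygonal lines by Banica and Vega \cite{BV}. Banica, Eceizabarrena, Nahmod and Vega \cite{BENV} determined the multifractal and intermittent behavior of $R_{x_0}$ for rational $x_0$, and gave bounds for irrational $x_0$. This article deals with the irrational case.
\begin{itemize}
\item For every $x_0\notin\Q$ we find which H\"older exponents occur and compute the spectrum up to $3/4$ (Theorem~\ref{thm:all}). We also compute the intermittency exponents (Theorem~\ref{thm:eta}).
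\item For almost every $x_0$, and for every Liouville number, we compute the entire spectrum (Theorem~\ref{thm:ae}).
\end{itemize}
The results on the spectrum rest on a formula for the pointwise exponent (Theorem~\ref{thm:point}).

\subsection{Definitions and notation}

A function $F$ belongs to $\mathcal C^\alpha(t)$ if $|F(t+h)-P(h)|\lesssim|h|^\alpha$ for small $h$ and some polynomial $P$ of degree at most $\alpha$. The H\"older exponent and the spectrum of singularities of $R_{x_0}$ are
\[
\alpha_{x_0}(t)=\sup\{\alpha:R_{x_0}\in\mathcal C^\alpha(t)\},\qquad d_{x_0}(\alpha)=\dimH\{t:\alpha_{x_0}(t)=\alpha\},
\]
with $\dimH\emptyset=-\infty$. Let $P_{\ge N}$ be the Fourier multiplier with symbol $\Phi(n/N)$, where $\Phi$ is smooth, vanishes near $0$ and equals $1$ outside $[-2,2]$. As in \cite{BENV}, set
\[
\eta_{x_0}(p)=\liminf_{N\to\infty}\frac{\log\|P_{\ge N}R_{x_0}\|_p^p}{\log(1/N)}.
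\]
We write $\|\cdot\|$ for the distance to $\Z$, $\varphi$ for Euler's function, and $\mu(x_0)\in[2,\infty]$ for the usual exponent of irrationality. Liouville numbers are those with $\mu(x_0)=\infty$, and $1/\infty=0$. Fractions are always reduced, with positive denominator.

\subsection{Results}

For $x_0\in\Q$, \cite[Theorem 1.1]{BENV} gives $d_{x_0}(\alpha)=4\alpha-2$ on $[1/2,3/4]$, and the only other exponent is $3/2$. For $x_0\notin\Q$, \cite[Theorem 1.3]{BENV} gives
\begin{equation}\label{eq:old}
\frac1\nu\le\dimH\Big\{t:\frac12+\frac1{4\nu}-\varepsilon\le\alpha_{x_0}(t)\le\frac12+\frac1{2\nu}\Big\}\le\frac2\nu
\end{equation}
for $\varepsilon>0$ and $2\le\nu<2\sigma(x_0)$, where $\sigma(x_0)\le\mu(x_0)$ is a restricted exponent of irrationality. Our first theorem replaces \eqref{eq:old} by an equality for each level set.

\begin{thm}\label{thm:all}
Let $x_0\notin\Q$ and $\mu=\mu(x_0)$. The set of values of $\alpha_{x_0}$ is
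\[
\Big[\frac12+\frac1{4\mu},\ \frac54-\frac1{2\mu}\Big]\cup\Big\{\frac54,\frac32\Big\},
\]
and
\begin{equation}\label{eq:main}
d_{x_0}(\alpha)=\max\Big\{6\alpha-\frac72,\ 4\alpha-2-\frac1{2\mu}\Big\},\qquad \frac12+\frac1{4\mu}\le\alpha\le\frac34.
\end{equation}
Moreover, $\dimH\{t:\alpha_{x_0}(t)>3/4\}\le1/2$ and $d_{x_0}(5/4)=d_{x_0}(3/2)=0$.
\end{thm}

The second theorem describes the part beyond $3/4$.

\begin{thm}\label{thm:ae}\hfill
\begin{enumerate}
\item[(a)] For almost every $x_0$, writing $v=\sqrt{(4\alpha-3)/(3-2\alpha)}$,
\[
d_{x_0}(\alpha)=\begin{cases}
6\alpha-7/2,&5/8\le\alpha\le3/4,\\[2pt]
\dfrac{(1-v)^2}{2(1-v+v^2)},&3/4<\alpha\le1,\\[6pt]
0,&\alpha\in\{5/4,3/2\},\\
-\infty,&\text{otherwise.}
\end{cases}
\]
\item[(b)] If $x_0$ is a Liouville number, then $d_{x_0}(\alpha)$ equals $4\alpha-2$ on $[1/2,3/4]$, equals $0$ on $(3/4,5/4]\cup\{3/2\}$, and is $-\infty$ elsewhere.
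\item[(c)] For each $2<\mu<\infty$ there are $x_0,x_0'$, both with exponent of irrationality $\mu$, such that $d_{x_0}(\alpha)=0<d_{x_0'}(\alpha)$ for $1<\alpha<\frac54-\frac1{2\mu}$.
\end{enumerate}
\end{thm}

\begin{rem}\hfill
\begin{enumerate}
\item[(a)] It was expected in \cite[Remark 1.4(e)]{BENV} that $d_{x_0}(\alpha)=4\alpha-2$ on $[5/8,3/4]$ for all $x_0$. By \eqref{eq:main}, this fails on all of $[5/8,3/4)$ for every irrational $x_0$ that is not Liouville. The strengthening of \eqref{eq:old} proposed in \cite[Remark 1.4(c)]{BENV} is true, and follows from \eqref{eq:main}.
\item[(b)] One case is left open. For the irrational $x_0$ not covered by Theorem~\ref{thm:ae}(a) or (b), which form a null and meagre set, we prove in general only $0\le d_{x_0}\le1/2$ on $(\frac34,\frac54-\frac1{2\mu}]$. Theorem~\ref{thm:ae}(c) shows that there is no general formula in terms of $\mu$ in that range. We do not know whether the formula in (a) holds for every $x_0$ with $\mu(x_0)=2$.
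\end{enumerate}
\end{rem}

To state the pointwise result, define $\delta(p/q)\in(-1,1]$ and $\xi(p/q)\in[0,1/2]$ by
\begin{equation}\label{eq:delta}
\delta(p/q)\equiv p+q-2qx_0\pmod 2,\qquad \xi(p/q)=\Big\|qx_0-\frac{pq}2\Big\|=\frac{1-|\delta(p/q)|}2.
\end{equation}
The last equality holds because $p+q\equiv pq+1\pmod2$. For $s\notin\Q$ let
\[
\nu(s)=\sup\Big\{\nu:\Big|s-\frac pq\Big|+\frac{\xi(p/q)^2}{q^2}\le q^{-\nu}\text{ for infinitely many }\frac pq\Big\}\in[2,\infty].
\]
Let $p_n/q_n$ be the convergents of $s$, and $\delta_n=\delta(p_n/q_n)$. For $3/4<\alpha<5/4$ we say that $s$ satisfies $(C_\alpha)$ if
\[
|\delta_n|\lesssim q_{n+1}^{3/2-2\alpha}\ \text{ for all }n,\qquad\text{and}\qquad
|\delta_n|^\alpha\lesssim q_{n+1}^{3/2-2\alpha}\ \text{ whenever }q_{n+1}|\delta_n|\ge q_n.
\]

\begin{thm}\label{thm:point}
Let $x_0\in\R$, $t\notin\Q$ and $s=2t$.
\begin{enumerate}
\item[(a)] If $\nu(s)>2$, then $\alpha_{x_0}(t)=\frac12+\frac1{2\nu(s)}$.
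\item[(b)] If $\nu(s)=2$, then $\alpha_{x_0}(t)$ is the supremum of the $\alpha\in(3/4,5/4)$ for which $s$ satisfies $(C_\alpha)$, and is $3/4$ if there is none.
\item[(c)] If $kt-x_0\in\frac12+\Z$ for some odd $k$, then $\alpha_{x_0}(t)=5/4$.
\end{enumerate}
\end{thm}

In particular, for $x_0\notin\Q$ the function $R_{x_0}$ is differentiable on a dense set of irrational times. For $x_0\in\Q$, the $\delta_n$ take finitely many values and no two consecutive ones vanish (Lemma~\ref{lem:test}). So $(C_\alpha)$ never holds, and $\alpha_{x_0}(t)=\frac12+\frac1{2\nu(2t)}$ for all $t\notin\Q$. This answers the question in \cite[Remark 1.2(b)]{BENV}. The last theorem gives the exponents asked for in \cite[Remark 1.7(b)]{BENV}.

\begin{thm}\label{thm:eta}
Let $x_0\notin\Q$, $\mu=\mu(x_0)$ and $1\le p<\infty$. Then
\[
\eta_{x_0}(p)=\min\Big\{\frac{3p}4,\ \frac p2+1+\frac{p-2}{4\mu}\Big\}.
\]
\end{thm}

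\begin{rem}
The two expressions meet at $p_c=4+2/(\mu-1)$. In the range of \eqref{eq:main} the Frisch--Parisi formula gives $\inf_{p\ge1}(\alpha p-\eta_{x_0}(p)+1)=1-p_c(3/4-\alpha)$, which is the chord joining the endpoints of the graph of \eqref{eq:main}. Hence the multifractal formalism holds in that range if $\mu\in\{2,\infty\}$, and fails at every interior point otherwise.
\end{rem}

\subsection{Related literature}

The spectrum of $R_0$ is due to Jaffard \cite{Ja}, after Duistermaat \cite{Du}. We follow Jaffard in reading the regularity from the size of a theta function in the upper half-plane. Oskolkov and Chakhkiev \cite{OC} studied the differentiability of $R_{x_0}$ at rational times and obtained the exponent $3/4$ for almost every $(x_0,t)$. To our knowledge, \eqref{eq:old} is the best earlier result on the spectrum for irrational $x_0$; see also the surveys \cite{BENV2,DMV}.

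Dimensions of limsup sets with restricted denominators go back to Borosh and Fraenkel \cite{BF}. We take from \cite{BENV} the way of reaching exact level sets through the Duffin--Schaeffer theorem and the Mass Transference Principle. The lines in Theorem~\ref{thm:point}(c) are the ``valleys of shadow'' that Oskolkov \cite{Os} studied for the Schr\"odinger density, and we borrow his word. The condition $\|q_nx\|\to0$ along the convergents of a fixed number was studied by Kraaikamp and Liardet \cite{KL}. Our chains of rational points and lines are modelled on those used for singular vectors by Cheung \cite{Ch} and by Bugeaud, Cheung and Chevallier \cite{BCC}. The value $p_c=6$ for $\mu=2$ matches the sixth-power tails of theta sums; see Marklof \cite{Ma}.

\subsection{Structure of the article}

Section~\ref{sec:over} outlines the argument and states the results we quote. Section~\ref{sec:prelim} contains the estimates for the theta function. Theorems~\ref{thm:point}, \ref{thm:all}, \ref{thm:ae} and \ref{thm:eta} are proved in Sections~\ref{sec:point}, \ref{sec:all}, \ref{sec:ae} and \ref{sec:eta}, respectively. Three lattice point counts are left to Appendix~\ref{sec:app}.

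\section{An overview of the argument and of the tools}\label{sec:over}

\subsection{General argument}

From now on $x=x_0$, and we work with $s=2t$. For $y=\im\tau>0$ put
\[
f(\tau)=\pi i\tau+R_x(\tau/2),\qquad \theta(\tau)=\sum_{n\in\Z}e^{\pi in^2\tau+2\pi inx},\qquad W(\tau)=y|\theta(\tau)|.
\]
Then $f'=\pi i\theta$, and $f$ is continuous up to $\R$. Its H\"older exponent at $s\in\R$ is $\alpha(s):=\alpha_x(s/2)$. We will show that $\alpha(s)$ is the order of vanishing of $W$ at $s$.

A \emph{valley} is an affine function $\ell(\tau)=k\tau+k'-2x$ with $k,k'$ odd integers. Every valley satisfies
\begin{equation}\label{eq:cong}
q\,\ell(p/q)\equiv\delta(p/q)\pmod2.
\end{equation}
Two valleys agree at $p/q$ exactly when they differ by an even multiple of $q\tau-p$. Set
\[
\Delta(\tau)=\min_\ell|\ell(\tau)|=2\operatorname{dist}\Big(\frac{1+\tau}2-x,\ \Z+\tau\Z\Big).
\]

The function $\theta$ is large above the fractions with small $\xi$, and this produces the exponents below $3/4$. It is small where $\Delta$ is small, and this produces the exponents above $3/4$. In the second case $s$ must be close to the zero of a valley at all scales, and the valley can only change at a fraction. Counting the resulting chains of valleys and fractions gives the second part of the spectrum.

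\subsection{The theta function}

Let $e(z)=e^{2\pi iz}$, let $\vartheta_{11}$ be the odd Jacobi theta function, and put
\[
\Theta(u,\tau)=y^{1/4}e^{-\pi(\im u)^2/y}|\vartheta_{11}(u,\tau)|.
\]
We use the following classical facts \cite[Chapter I]{Mu}. The function $\Theta$ is even and $(\Z+\tau\Z)$-periodic in $u$. It is invariant under $(u,\tau)\mapsto(\frac u{c\tau+d},\frac{a\tau+b}{c\tau+d})$ for all matrices in $SL_2(\Z)$. For real $x$ we have $\Theta(\frac{1+\tau}2-x,\tau)=y^{1/4}|\theta(\tau)|$. Finally,
\begin{equation}\label{eq:product}
|\vartheta_{11}(u,\tau)|=2e^{-\pi y/4}|\sin\pi u|\prod_{n\ge1}|1-e(n\tau)|\,|1-e(n\tau+u)|\,|1-e(n\tau-u)|.
\end{equation}

\subsection{Hausdorff measure of limsup sets}

The Duffin--Schaeffer theorem of Koukoulopoulos and Maynard, combined with the Mass Transference Principle of Beresnevich and Velani, gives the following.

\begin{thm}[\cite{KM,BeV}]\label{thm:DS}
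Let $\psi:\N\to[0,\infty)$ tend to $0$, and let $0<d<1$. If $\sum_q\varphi(q)\psi(q)^d=\infty$, then the set of $s\in[0,1]$ with $|s-p/q|\le\psi(q)$ for infinitely many reduced $p/q$ has infinite $\mathcal H^d$ measure.
\end{thm}

\section{Preliminary results on the theta function and the local regularity}\label{sec:prelim}

\subsection{A two-sided estimate}

Given $\tau$ and $p/q$, we write
\[
w=q\tau-p,\qquad Y=y/|w|^2,\qquad \delta=\delta(p/q),\qquad \xi=\xi(p/q).
\]
By Dirichlet's theorem, for every $\tau$ with $y\le1$ there is a fraction with $Y\ge1/2$.

\begin{prop}\label{prop:theta}
We always have $\Delta(\tau)\ge|\delta|Y|w|$. If $Y\ge1/2$, then with absolute constants
\begin{equation}\label{eq:theta}
|\theta(\tau)|\simeq|w|^{-1/2}e^{-\pi Y\xi^2}\min\{1,\Delta(\tau)/|w|\}.
\end{equation}
\end{prop}

\begin{proof}
Let $u=\frac{1+\tau}2-x$, and let $\zeta$ be the image of $\tau$ under a matrix in $SL_2(\Z)$ with lower row $(q,-p)$. Then $\im\zeta=Y$ and $(\Z+\tau\Z)/w=\Z+\zeta\Z$. Since $\im(u/w)=-(p+q-2qx)Y/2$, the point $u/w$ is congruent modulo $\Z+\zeta\Z$ to a point $u'$ with $|\im u'|=|\delta|Y/2\le Y/2$. The distance from $u'$ to this lattice is $\Delta(\tau)/(2|w|)$, which gives the first claim.

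Now let $Y\ge1/2$. We have $y^{1/4}|\theta(\tau)|=\Theta(u',\zeta)$. At $(u',\zeta)$, the exponentials in the $n$-th factor of \eqref{eq:product} have modulus at most $e^{-\pi(2n-1)/2}$, so the product is $\simeq1$. Also $|\sin\pi u'|\simeq e^{\pi|\im u'|}\min\{1,\operatorname{dist}(u',\Z)\}$. Hence
\[
\Theta(u',\zeta)\simeq Y^{1/4}e^{-\pi Y(1-|\delta|)^2/4}\min\{1,\operatorname{dist}(u',\Z)\}.
\]
The lattice points outside $\Z$ are at distance at least $1/4$ from $u'$, so the minimum is comparable to the one in \eqref{eq:theta}.
\end{proof}

\begin{cor}\label{cor:W}
Let $y\le1$. Then:
\begin{enumerate}
\item[(a)] $W(\tau)\lesssim y^{1/2}$.
\item[(b)] $W(\tau)\lesssim y^{1/4}\Delta(\tau)$.
\item[(c)] For any $p/q$ with $\xi\ge c>0$, and whatever the value of $Y$, $W(\tau)\lesssim_c|w|^{1/2}\min\{|w|,\Delta(\tau)\}$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a) and (b), choose $p/q$ with $Y\ge1/2$. Part (a) follows from \eqref{eq:theta} and $|w|\ge y$. Rewrite \eqref{eq:theta} as
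\[
W\simeq y^{1/4}Y^{3/4}e^{-\pi Y\xi^2}\min\{|w|,\Delta\}=|w|^{1/2}Ye^{-\pi Y\xi^2}\min\{|w|,\Delta\}.
\]
This gives (b) if $\xi\ge1/4$. If $\xi<1/4$, then $|\delta|>1/2$, so $Y^{3/4}|w|\lesssim\Delta$ and (b) follows again.

The same display gives (c) when $Y\ge1/2$. When $Y<1/2$, every point of the plane is within distance $1$ of $\Z+\zeta\Z$. So $\Delta\lesssim|w|$ and $y\le|w|^2$, and (c) follows from (b).
\end{proof}

\subsection{The H\"older exponent in terms of $W$}

Let $s\notin\Q$ have convergents $p_n/q_n$. Since $p_nq_{n-1}-p_{n-1}q_n=\pm1$, there is by \eqref{eq:cong} a unique valley $\mathcal L_n$ with
\[
q_n\mathcal L_n(p_n/q_n)=\delta_n,\qquad q_{n-1}\mathcal L_n(p_{n-1}/q_{n-1})=\delta_{n-1}.
\]
Its slope is $\pm(q_{n-1}\delta_n-q_n\delta_{n-1})$.

\begin{lem}\label{lem:test}
Let $\tau_n(Y)=p_n/q_n+i/(q_n^2Y)$ and $\tau_n=\tau_n(1)$. Then $|\tau_n-s|\simeq q_n^{-2}$, and
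\[
W(\tau_n)\simeq q_n^{-3/2}(|\delta_n|+|\delta_{n-1}|),\qquad |\delta_n|+|\delta_{n-1}|\ge1/q_n.
\]
For $Y\ge1$ we have $|\theta(\tau_n(Y))|\lesssim Y^{3/2}e^{-\pi Y\xi(p_n/q_n)^2}|\theta(\tau_n)|$.
\end{lem}

\begin{proof}
For a valley $\ell$, let $\delta'=q_n\ell(p_n/q_n)$ and $\delta''=q_{n-1}\ell(p_{n-1}/q_{n-1})$. Then
\[
q_n|\ell(\tau_n)|=|\delta'\pm i(q_{n-1}\delta'/q_n-\delta'')|\simeq|\delta'|+|\delta''|.
\]
Minimizing over $\ell$ gives $q_n\Delta(\tau_n)\simeq|\delta_n|+|\delta_{n-1}|$. Also $\Delta(\tau_n(Y))\le\Delta(\tau_n)$ for $Y\ge1$. Both estimates for $\theta$ now follow from \eqref{eq:theta}. The lower bound $1/q_n$ holds because the slope of $\mathcal L_n$ is odd.
\end{proof}

\begin{prop}\label{prop:wavelet}
If $s\notin\Q$, then
\begin{equation}\label{eq:wavelet}
\alpha(s)=\sup\{\beta:W(\tau)\lesssim|\tau-s|^\beta\text{ for $\tau$ near }s\}\le5/4.
\end{equation}
If $s\in\Q$ and $x\notin\Q$, then $\alpha(s)=3/2$.
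\end{prop}

The last statement is \cite[Proposition 5.1]{BENV}. We include it because the proof is the same.

\begin{proof}
Suppose $W\lesssim|\tau-s|^\beta$ with $\beta>0$. By Corollary~\ref{cor:W}(a), $|f'(\tau)|\lesssim y^{\varepsilon/2-1}|\tau-s|^{(1-\varepsilon)\beta}$ for $0<\varepsilon<1$. Integrating along the polygon $s$, $s+i|h|$, $s+h+i|h|$, $s+h$ gives $|f(s+h)-f(s)|\lesssim|h|^{(1-\varepsilon)\beta}$. Thus $\alpha(s)\ge\beta$.

Conversely, let $f\in\mathcal C^\beta(s)$ with $0<\beta<2$. The function $g(\tau)=R_x(\tau/2)$ is bounded, so $|g(s+h)-g(s)-ch|\lesssim|h|^\beta$ for all real $h$, with $c=0$ if $\beta<1$. Take a Schwartz function $\psi$ with $\int e^{i\lambda h}\psi(h)\,dh=i\lambda e^{-\lambda}$ for $\lambda\ge0$. Then $\int\psi=0$, $\int h\psi=1$ and $yg'(a+iy)=\int g(a+yh)\psi(h)\,dh$. It follows that, for a constant $c'$,
\[
y|\theta(\tau)-c'|\lesssim|\tau-s|^\beta.
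\]
This yields $W\lesssim|\tau-s|^\beta$ near $s$ if $\beta\le1$ or $c'=0$.

Let $\beta>1$ and $s\notin\Q$. Then $\theta(\tau_n(Y))\to c'$ for each fixed $Y$. Lemma~\ref{lem:test} gives first $\delta_n\to0$, and then $|c'|\lesssim Y^{3/2}e^{-\pi Y/4}|c'|$ for all $Y\ge1$. So $c'=0$. This proves the equality in \eqref{eq:wavelet}. The bound $5/4$ follows from $W(\tau_n)\gtrsim q_n^{-5/2}$.

If $s=p/q$ and $x\notin\Q$, then $\xi\ne0$ and $\delta\ne0$. By \eqref{eq:theta}, $\theta(s+iy)\to0$ as $y\to0$, so again $c'=0$ when $\beta>1$. Corollary~\ref{cor:W}(c) gives $W\lesssim|w|^{3/2}$, and Proposition~\ref{prop:theta} gives $W\simeq|w|^{3/2}$ on the circle $Y=1$. Hence $\alpha(s)=3/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:point}: The pointwise exponent}\label{sec:point}

\subsection{Exponents below $3/4$}

\begin{prop}\label{prop:low}
For $s\notin\Q$ we have $\alpha(s)\ge\frac12+\frac1{2\nu(s)}$, with equality if $\nu(s)>2$.
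\end{prop}

\begin{proof}
If $\nu(s)=\infty$, the lower bound follows from Corollary~\ref{cor:W}(a). Otherwise let $\nu>\nu(s)$, so that $q^{-\nu}\lesssim|s-p/q|+\xi^2/q^2$ for all fractions. Given $\tau$ near $s$, choose $p/q$ with $Y\ge1/2$. Put $r=|\tau-s|$ and $h=|\tau-p/q|$. Both are at least $y$, and $Y=y/(qh)^2$. Therefore
\[
q^{-\nu}\lesssim r+h+Y\xi^2h^2/y\lesssim r(h/y)^2(1+Y\xi^2).
\]
By \eqref{eq:theta}, and since $\nu>2$,
\[
W(\tau)^2\lesssim\frac yq\,\frac yh\,e^{-2\pi Y\xi^2}\lesssim y\,r^{1/\nu}(y/h)^{1-2/\nu}\le r^{1+1/\nu}.
\]
The lower bound follows from \eqref{eq:wavelet}.

Now let $2<\nu<\nu(s)$. For the infinitely many fractions in the definition of $\nu(s)$, take $\tau=p/q+iq^{-\nu}$. Then $|\tau-s|\le2y$, $Y=q^{\nu-2}\to\infty$ and $Y\xi^2\le1$. In particular $|\delta|\to1$, so $\Delta(\tau)\ge|w|$. Thus $W(\tau)\simeq(y/q)^{1/2}=y^{\frac12+\frac1{2\nu}}$, and $\alpha(s)\le\frac12+\frac1{2\nu}$.
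\end{proof}

\subsection{Exponents above $3/4$}

For $3/4<\alpha<5/4$ define
\[
\gamma=2\alpha-\frac32,\qquad
\omega=\omega(\alpha)=\frac{\gamma}{\min\{\alpha,1\}-\gamma}=
\begin{cases}\frac{4\alpha-3}{3-2\alpha},&\alpha\le1,\\[3pt] \frac{4\alpha-3}{5-4\alpha},&\alpha\ge1.\end{cases}
\]
The map $\alpha\mapsto\omega$ is an increasing bijection onto $(0,\infty)$, and $\omega\ge\gamma$.

A \emph{chain} is a sequence $\ell_0,a_1/b_1,\ell_1,a_2/b_2,\dots$ of valleys and fractions such that
\[
\ell_j(\tau)=\ell_{j-1}(\tau)+2m_j(b_j\tau-a_j),\qquad m_j\in\Z\setminus\{0\}.
\]
Let $k_j$ be the absolute value of the slope of $\ell_j$, let $e_j$ be its zero, and let $\epsilon_j=b_j|\ell_j(a_j/b_j)|=b_j|\ell_{j-1}(a_j/b_j)|$. Thus
\begin{equation}\label{eq:zeros}
\Big|e_{j-1}-\frac{a_j}{b_j}\Big|=\frac{\epsilon_j}{b_jk_{j-1}},\qquad \Big|e_j-\frac{a_j}{b_j}\Big|=\frac{\epsilon_j}{b_jk_j}.
\end{equation}
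An infinite chain is an \emph{$\alpha$-chain} if $b_j\to\infty$ and
\[
k_{j-1}\lesssim b_j^{1-\gamma},\qquad b_j\le k_j,\qquad 0<\epsilon_j\lesssim k_j^{-\omega}.
\]
It has \emph{limit} $s$ if $|b_js-a_j|\simeq\epsilon_j/k_j$. In that case $0<|b_js-a_j|=o(1/b_j)$, so $s\notin\Q$. By Legendre's criterion, $a_j/b_j$ is a convergent $p_n/q_n$ of $s$ for large $j$, and then
\begin{equation}\label{eq:dictionary}
|\delta_n|=\epsilon_j,\qquad b_{j+1}\ge q_{n+1}\simeq k_j/\epsilon_j.
\end{equation}

\begin{prop}\label{prop:high}
Let $s\notin\Q$ and $3/4<\alpha<5/4$. The following are equivalent.
\begin{enumerate}
\item[(i)] $W(\tau)\lesssim|\tau-s|^\alpha$ near $s$.
\item[(ii)] $s$ satisfies $(C_\alpha)$.
\item[(iii)] $s$ is the zero of a valley or the limit of an $\alpha$-chain.
\end{enumerate}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). Testing at $\tau_{n+1}$, Lemma~\ref{lem:test} gives $|\delta_n|\lesssim q_{n+1}^{-\gamma}$. We prove the second condition for all large $n$ with $q_{n+1}|\delta_n|\gtrsim q_n$. Write $p/q=p_n/q_n$ and $s=p/q+1/(q^2U_0)$, so that $|U_0|\simeq q_{n+1}/q_n$. For real $U$ consider
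\[
\tau=\frac pq+\frac1{q^2(U-i)},
\]
for which $Y=1$. A valley with slope $k$ and $q\ell(p/q)=\delta'$ satisfies $\ell(\tau)/w=\delta'(U-i)+k/q$. If $\delta'\ne\delta_n$, this has modulus at least $1$. For the valleys with $\delta'=\delta_n$, the numbers $k/q$ form one class modulo $2$. Choose $U$ with the sign of $U_0$ and $|U_0|\le|U|\le|U_0|+2/|\delta_n|$, so that $\delta_nU+k/q$ is an odd integer for those valleys. Then
\[
\Delta(\tau)\ge|w|\simeq q_{n+1}^{-1},\qquad |\tau-s|\lesssim|\delta_n|^{-1}q_{n+1}^{-2}.
\]
By \eqref{eq:theta}, $W(\tau)\simeq q_{n+1}^{-3/2}$. So (i) gives $|\delta_n|^\alpha\lesssim q_{n+1}^{-\gamma}$.

(ii)$\Rightarrow$(iii). The slope of $\mathcal L_n$ is $O(q_n^{1-\gamma})$. We have $\mathcal L_{n+1}-\mathcal L_n=2m(q_n\tau-p_n)$ for an integer $m=m(n)$. Evaluating at $p_{n+1}/q_{n+1}$ and multiplying by $q_{n+1}$ gives
\[
2|m(n)|=q_{n+1}|\delta_n|/q_n+o(1).
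\]
If $m(n)=0$ for all large $n$, then $\mathcal L_n$ is eventually a fixed valley, whose value at $s$ is $\lim\delta_n/q_n=0$. Otherwise, the large $n$ with $m(n)\ne0$ define a chain with $a_j/b_j=p_n/q_n$, $\ell_{j-1}=\mathcal L_n$, $\ell_j=\mathcal L_{n+1}$ and $\epsilon_j=|\delta_n|$. For these $n$ we have $q_{n+1}|\delta_n|\ge q_n$ and $b_j\le k_j\simeq q_{n+1}\epsilon_j$. Hence the chain has limit $s$. Condition $(C_\alpha)$ gives $\epsilon_j^{\min\{\alpha,1\}}\lesssim(\epsilon_j/k_j)^\gamma$, that is, $\epsilon_j\lesssim k_j^{-\omega}$.

(iii)$\Rightarrow$(i). Let $r=|\tau-s|$ be small. If $s$ is the zero of a valley, Corollary~\ref{cor:W}(b) gives
\begin{equation}\label{eq:54}
W(\tau)\lesssim r^{5/4}.
\end{equation}
Otherwise choose $j$ with $b_{j+1}^{-2}\le r<b_j^{-2}$. Write $b,k,\epsilon$ for $b_j,k_j,\epsilon_j$, and $w=b\tau-a_j$. We have $|\ell_{j-1}(s)|\lesssim\epsilon/b$, and likewise $|\ell_j(s)|\lesssim\epsilon_{j+1}/b_{j+1}\lesssim b_{j+1}^{-1-\gamma}$. Also $k_{j-1}r\lesssim b^{1-\gamma}r\le r^{(1+\gamma)/2}$. Since $(1+\gamma)/2=\alpha-1/4$, we obtain
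\begin{equation}\label{eq:Dw}
\Delta(\tau)\lesssim r^{\alpha-1/4}+\min\{kr,\epsilon/b\},\qquad |w|\lesssim br+\epsilon/k.
\end{equation}

If $r\le(\epsilon/k)^2$, then $k\lesssim(k/\epsilon)^{1-\gamma}\le r^{(\gamma-1)/2}$, because $\omega\ge\gamma/(1-\gamma)$. So $\Delta\lesssim r^{\alpha-1/4}$, and Corollary~\ref{cor:W}(b) gives (i).

If $r>(\epsilon/k)^2$, then $|w|\lesssim r^{1/2}$, and we apply Corollary~\ref{cor:W}(c) at $a_j/b_j$, where $\xi\ge1/4$. The term $r^{\alpha-1/4}$ in \eqref{eq:Dw} contributes $O(r^\alpha)$. For the other term there are two cases.
\begin{itemize}
\item If $br\le\epsilon/k$, put $\beta=\min\{\alpha,1\}$. Using $r>(\epsilon/k)^2$, the contribution is at most a constant times
\[
(\epsilon/k)^{1/2}\min\{\epsilon/k,kr\}\le(\epsilon/k)^{3/2-\beta}(kr)^\beta\le r^\alpha k^\gamma\epsilon^{\beta-\gamma}\lesssim r^\alpha.
\]
\item If $br>\epsilon/k$, it is at most a constant times
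\[
(br)^{1/2}\min\{br,\epsilon/b\}\le(br)^\alpha(\epsilon/b)^{3/2-\alpha}=r^\alpha b^\gamma\epsilon^{\alpha-\gamma}\lesssim r^\alpha.\qedhere
\]
\end{itemize}
\end{proof}

Theorem~\ref{thm:point} follows from Propositions~\ref{prop:wavelet}, \ref{prop:low} and \ref{prop:high}, together with \eqref{eq:54}. We also record how to produce points with a given exponent.

\begin{cor}\label{cor:exact}
Let $3/4<\alpha<5/4$. Suppose a chain is an $\alpha'$-chain for all $\alpha'\in(3/4,\alpha)$, and that
\[
\epsilon_j=k_j^{-\omega(\alpha)+o(1)},\qquad k_j\le k_{j+1},\qquad \epsilon_{j+1}/b_{j+1}\le\epsilon_j/(8b_j).
\]
Then it has a limit $s$, with $|s-e_j|\le3\epsilon_{j+1}/(b_{j+1}k_j)$ and $\alpha(s)=\alpha$.
\end{cor}

\begin{proof}
By \eqref{eq:zeros}, $|e_{j+1}-e_j|\le2\epsilon_{j+1}/(b_{j+1}k_j)$. So $e_j$ converges to some $s$ at the stated rate, and $|b_js-a_j|\simeq\epsilon_j/k_j$. Proposition~\ref{prop:high} gives $\alpha(s)\ge\alpha$. Suppose $\alpha<\alpha''<\alpha(s)$. By \eqref{eq:dictionary}, $q_{n+1}|\delta_n|\simeq k_j\ge q_n$ at the fractions of the chain. So the proof of (i)$\Rightarrow$(ii) applies to them and gives $\epsilon_j\lesssim k_j^{-\omega(\alpha'')}$, a contradiction.
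\end{proof}

\section{Proof of Theorem~\ref{thm:all}: Spectrum of singularities for every irrational $x_0$}\label{sec:all}

Throughout this section $x\notin\Q$ and $\mu=\mu(x)$.

\subsection{The spectrum below $3/4$}\label{sec:below}

For finite $\nu>2$ let
\[
\mathcal Q_\nu=\{q\in2\N:\|qx\|\le q^{1-\nu/2}\},\qquad \lambda_\nu=\max\Big\{2-\frac\nu2,\ 1-\frac\nu{2\mu}\Big\},\qquad d_\nu=\frac{1+\lambda_\nu}\nu.
\]
The number $d_\nu$ is the right-hand side of \eqref{eq:main} at $\alpha=\frac12+\frac1{2\nu}$. It is continuous and strictly decreasing in $\nu$, and less than $1$.

\begin{lem}\label{lem:Q}
If $\nu>2\mu$, then $\mathcal Q_\nu$ is finite. If $2<\nu<2\mu$, then $\sum_{q\in\mathcal Q_\nu}q^{-\lambda}$ converges for $\lambda>\lambda_\nu$ and diverges for $\lambda<\lambda_\nu$.
\end{lem}

\begin{proof}
The first claim follows from the definition of $\mu$. Lemma~\ref{lem:bohr} with $\rho=Q^{1-\nu/2}$ gives $\#(\mathcal Q_\nu\cap[Q,2Q])\le Q^{\lambda_\nu+o(1)}$, which proves convergence.

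If $\nu<4$, the pigeonhole principle gives $\gtrsim Q^{2-\nu/2}$ even $q\le Q$ with $\|qx\|\le Q^{1-\nu/2}$, and these lie in $\mathcal Q_\nu$. If $\nu/2<\mu'<\mu$, there are infinitely many $b$ with $\|bx\|\le b^{1-\mu'}$. All multiples of $2b$ up to $Q=b^{2\mu'/\nu}$ lie in $\mathcal Q_\nu$, and there are $\simeq Q^{1-\nu/(2\mu')}$ of them. These two counts prove divergence.
\end{proof}

By Propositions~\ref{prop:wavelet} and \ref{prop:low}, for $2<\nu\le\infty$ the level set of $\frac12+\frac1{2\nu}$ is $\{s\notin\Q:\nu(s)=\nu\}$.

\emph{Upper bound.} We have $\|2qx\|\le2\xi(p/q)$. So if $\nu(s)>\nu'>2$, there are infinitely many $p/q$ with $|s-p/q|\le q^{-\nu'}$ and $2q\in\mathcal Q_{\nu'}$. By Lemma~\ref{lem:Q}, $\nu(s)\le2\mu$ for all $s$, and the natural cover gives $\dimH\{\nu(s)>\nu'\}\le d_{\nu'}$ for $\nu'<2\mu$. Therefore, for finite $\nu\in(2,2\mu]$,
\begin{equation}\label{eq:null}
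\dimH\{\nu(s)\ge\nu\}\le d_\nu,\qquad \mathcal H^{d_\nu}(\{\nu(s)>\nu\})=0.
\end{equation}
In particular $\{\nu(s)>2\}$ has Lebesgue measure zero.

\emph{Lower bound.} Fix such a $\nu$, and let $2<\nu_n<\nu$ tend to $\nu$. Since $\nu_nd_\nu<1+\lambda_{\nu_n}$ and $\varphi(q)=q^{1-o(1)}$, the series $\sum_{q\in\mathcal Q_{\nu_n}}\varphi(q)q^{-\nu_nd_\nu}$ diverges. Choose disjoint finite sets $\mathcal F_n\subset\mathcal Q_{\nu_n}$ on which its sum is at least $1$. Put $\psi(q)=q^{-\nu_n}$ on $\mathcal F_n$, and $\psi=0$ elsewhere. By Theorem~\ref{thm:DS}, the corresponding limsup set has infinite $\mathcal H^{d_\nu}$ measure. Since $\xi(p/q)=\|qx\|$ for even $q$, its irrational points satisfy $\nu(s)\ge\nu$. By \eqref{eq:null}, $\mathcal H^{d_\nu}(\{\nu(s)=\nu\})=\infty$.

If $\mu=\infty$, the set $\{\nu(s)=\infty\}$ has dimension at most $0$ by \eqref{eq:null}. It is nonempty by Baire's theorem, because for each $n\ge3$ the fractions with $q\in\mathcal Q_n$ and $q\ge n$ are dense. This proves \eqref{eq:main} for $\alpha<3/4$, and shows that no smaller exponent occurs.

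\subsection{The exponents that occur above $3/4$}

The exponent is $3/2$ at the rationals, at most $5/4$ elsewhere, and $5/4$ at the zeros of valleys. For $3/4<\alpha<5/4$, the inequality $\omega(\alpha)\le\mu-1$ is equivalent to $\alpha\le\frac54-\frac1{2\mu}$. An $\alpha$-chain satisfies $\|2b_jx\|\le\epsilon_j\lesssim b_j^{-\omega}$, so it can exist only if $\omega\le\mu-1$. Hence $\alpha(s)\le\frac54-\frac1{2\mu}$ at every irrational $s$ that is not the zero of a valley.

Conversely, let $\omega(\alpha)\le\mu-1$, and let $0<\omega_j<\omega(\alpha)$ tend to $\omega(\alpha)$. Start from $\ell_0(\tau)=\tau+1-2x$. Given $\ell_{j-1}$, its zero $e_{j-1}$ has exponent of irrationality $\mu>1+\omega_j$. So there are fractions $a_j/b_j$, with $b_j$ arbitrarily large, such that $\epsilon_j=k_{j-1}|b_je_{j-1}-a_j|\le b_j^{-\omega_j}$. Take one with $b_j\ge(2k_{j-1})^j$ and, if $j\ge2$, with $\epsilon_j/b_j\le\epsilon_{j-1}/(8b_{j-1})$. Since $\epsilon_j^{-1/\omega_j}\ge b_j$, we can choose $m_j\ge1$ with $k_j\simeq\epsilon_j^{-1/\omega_j}$. By Corollary~\ref{cor:exact}, the limit has exponent $\alpha$.

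\subsection{Covering the limits of chains}

Fix $3/4<\alpha<5/4$ and a number $0<\omega<\omega(\alpha)$. Let $E_\alpha$ be the set of irrational $s$ with $\alpha(s)\ge\alpha$ that are not zeros of valleys. Each $s\in E_\alpha$ is the limit of an $\alpha'$-chain with $\omega(\alpha')>\omega$. Fix one for each $s$. By \eqref{eq:dictionary}, after deleting an initial segment we have, for all $j\ge1$,
\begin{equation}\label{eq:normal}
2\le b_j\le k_j,\qquad \epsilon_j\le k_j^{-\omega},\qquad b_{j+1}\ge2k_j^{1+\omega},\qquad |b_js-a_j|\le k_j^{-1-\omega},
\end{equation}
and $k_1$ is as large as we wish.

A \emph{type} of length $n$ is a sequence $T=(B_j,K_j,H_j)_{j=1}^n$ of powers of two, all at least $2$, with $B_j\le K_j<B_{j+1}$ and $H_j\le H_{j+1}$. We set $K_0=1$, and write $T^-$ for $T$ without its last triple. A chain $\ell_0,\dots,\ell_n$ has type $T$ if
\[
B_j\le b_j<2B_j,\qquad K_j\le k_j<2K_j,\qquad \epsilon_j\le1/H_j\qquad(1\le j\le n).
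\]
For fixed $\ell_0$, let $N(T)$ be the number of these chains, and $N'(T)$ the number of their truncations $\ell_0,\dots,a_n/b_n$. Put
\[
\Lambda(T)=\prod_{j\le n}(C_1\log B_j\log K_j\log H_j)^2.
\]
Given an absolute constant $C$, we can choose $C_1$ so that $\sum_TC^n/\Lambda(T)<\infty$, the sum being over all types of all lengths.

Call $T$ an \emph{$\omega$-type} if $B_{j+1}\ge K_j^{1+\omega}$ and $K_j^\omega/2<H_j\le K_j^\omega$. The initial segments of a chain satisfying \eqref{eq:normal} have $\omega$-types. For $\omega$-types $n=O(\log\log K_n)$, so $C^n\Lambda(T)=K_n^{o(1)}$. In particular the sum of $K_n^{-\varepsilon}$ over all $\omega$-types is finite for each $\varepsilon>0$.

By \eqref{eq:zeros} and \eqref{eq:normal}, the points whose chain starts at $\ell_0$ with a given $\omega$-type $T$ of length $n\ge2$ are covered by either of the following families:
\begin{enumerate}
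\item[(A)] $N'(T)$ intervals of radius $1/(B_nH_nK_n)$, centered at the points $a_n/b_n$;
\item[(B)] $N(T^-)$ intervals of radius $2/(B_nH_nK_{n-1})$, centered at the points $e_{n-1}$.
\end{enumerate}
Call such a family \emph{$d$-small} if the number of intervals times the $d$-th power of the radius is at most $1$.

\begin{lem}\label{lem:cover}
The set of $s\in E_\alpha$ for which (A) or (B) is $d$-small for infinitely many initial segments of the chain of $s$ has dimension at most $d$.
\end{lem}

\begin{proof}
There are countably many $\ell_0$, so fix one. Both radii are $O(K_n^{-\omega})$. The sum of the $(d+\varepsilon)$-th powers of the radii in all $d$-small families is therefore $\lesssim\sum_TK_n^{-\omega\varepsilon}<\infty$. Apply the Hausdorff--Cantelli lemma.
\end{proof}

\begin{prop}\label{prop:half}
We have $\dimH E_\alpha\le1/2$. The points of $E_\alpha$ for which $\log b_{j+1}/\log b_j$ is unbounded form a set of dimension at most $0$. If $\mu=\infty$, this set is all of $E_\alpha$.
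\end{prop}

\begin{proof}
Given $\ell_{j-1}$, the fraction $a_j/b_j$ lies within $1/(B_jK_{j-1})$ of $e_{j-1}$. The candidates are $(2B_j)^{-2}$-separated, so there are $O(B_j/K_{j-1})$ of them. There are then $O(K_j/B_j)$ choices of $m_j$. Hence
\[
N'(T)\le C^nB_n=B_n^{1+o(1)},\qquad N(T^-)\le C^nK_{n-1}=K_{n-1}^{1+o(1)}.
\]
For $d>1/2$, family (A) is therefore $d$-small for large $n$. If $\log b_{j+1}/\log b_j$ is unbounded, then so is $\log K_n/\log B_n$ or $\log B_n/\log K_{n-1}$. In that case (A) or (B) is $d$-small infinitely often, for every $d>0$. Lemma~\ref{lem:cover} gives the first two claims.

For the last claim, consider the rationals $c_j=2x+\ell_j(a_j/b_j)$. They satisfy
\begin{equation}\label{eq:cj}
b_jc_j\in\Z,\qquad |2x-c_j|\le b_j^{-1-\omega},\qquad c_j\ne c_{j+1},
\end{equation}
the last because $c_j$ and $c_{j+1}$ are values of $2x+\ell_j$ at different points. Suppose $b_{j+1}\le b_j^M$ for all $j$. Given $p/q$ with $q$ large, let $j$ be minimal with $b_j^\omega\ge2q$. For some $l\in\{j,j+1\}$ we have $c_l\ne p/q$. Then $|2x-p/q|\ge1/(2qb_l)$ and $b_l\le(2q)^{M^2/\omega}$. So $\mu<\infty$.
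\end{proof}

Letting $\alpha\downarrow3/4$ gives $\dimH\{\alpha(s)>3/4\}\le1/2$. With Section~\ref{sec:below}, this shows that $\alpha(s)=3/4$ almost everywhere, which is \eqref{eq:main} at $3/4$. The level set of $5/4$ is countable if $\mu<\infty$, and has dimension $0$ by Proposition~\ref{prop:half} if $\mu=\infty$. This completes the proof of Theorem~\ref{thm:all}.

\section{Proof of Theorem~\ref{thm:ae}: Spectrum of singularities beyond $3/4$}\label{sec:ae}

Part (b) follows from Theorem~\ref{thm:all} and Proposition~\ref{prop:half}. For (a) we may assume $x\in[0,1]$ and $\mu(x)=2$, and only the range $3/4<\alpha\le1$ remains. Write
\[
d_*(v)=\frac{(1-v)^2}{2(1-v+v^2)}.
\]
We must show that $d_x(\alpha)=d_*(\sqrt{\omega(\alpha)})$.

\subsection{Counting chains for almost every $x$}

For a type $T$ of length $n$, put
\[
\Pi_n=H_1\cdots H_n,\qquad V_n=\frac{B_n}{H_nK_{n-1}}.
\]
A chain of type $T^-$ is \emph{bad} for $T$ if there is a fraction $a/b$ with
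\begin{equation}\label{eq:bad}
b\le B_nV_n^{-3/4},\qquad |be_{n-1}-a|\le V_n^{1/4}/B_n.
\end{equation}
Let $N^*(T)$ be the number of bad chains starting at $\ell_0$. We identify a valley with its pair of odd integers, so that the set of chains does not depend on $x$, although $e_j$ and $\epsilon_j$ do.

\begin{prop}\label{prop:count}
For almost every $x\in[0,1]$, every $\ell_0$ and every type $T$,
\[
N(T)\lesssim\Lambda(T)\frac{K_n}{\Pi_n},\qquad N'(T)\lesssim\Lambda(T)\frac{B_n}{\Pi_n},\qquad N^*(T)\lesssim\Lambda(T)V_n^{-1/2}\frac{K_{n-1}}{\Pi_{n-1}},
\]
the last for $n\ge2$. The constants depend only on $x$ and $\ell_0$.
\end{prop}

\begin{proof}
Since $\sum_TC^n/\Lambda(T)<\infty$, it suffices to prove the bounds for the integrals over $x\in[0,1]$, with $C^n$ in place of $\Lambda(T)$.

We count the chains that have type $T$ for at least one $x\in[0,1]$. There are $O(B_1^2)$ choices of $a_1/b_1$, and $O(K_j/B_j)$ choices of each $m_j$. By \eqref{eq:zeros},
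\[
0<\Big|\frac{a_{j+1}}{b_{j+1}}-\frac{a_j}{b_j}\Big|\le\frac2{B_jH_jK_j}.
\]
So Lemma~\ref{lem:near} leaves $O(B_{j+1}^2/(B_jH_jK_j))$ choices of $a_{j+1}/b_{j+1}$. Multiplying, there are at most $C^nB_n^2/\Pi_{n-1}$ truncations and $C^nB_nK_n/\Pi_{n-1}$ chains. For each of them, $\epsilon_n\le1/H_n$ confines $x$ to an interval of length at most $1/(B_nH_n)$. This proves the first two bounds.

For the third we may assume $V=V_n\ge16$. Fix a chain of length $n-1$, and put $R=1/(B_{n-1}H_{n-1}K_{n-1})$. When the chain has type $T^-$, the point $e_{n-1}$ lies within $R$ of $a_{n-1}/b_{n-1}$. This point is an affine function of $x$ with slope $\pm2/k_{n-1}$. So it is enough to show that \eqref{eq:bad} holds on a part of that interval of measure $O(RV^{-1/2})$.

The fraction $a_{n-1}/b_{n-1}$ itself contributes $O(V^{1/4}/(B_nB_{n-1}))=O(RV^{-3/4})$. Any other $a/b$ is at distance at least $1/(bb_{n-1})$ from it, and this is at least twice the radius $V^{1/4}/(bB_n)$. So $a/b$ contributes only if $|a/b-a_{n-1}/b_{n-1}|\le2R$, which forces $b\gtrsim b_{n-1}$. By Lemma~\ref{lem:near}, the fractions with $b\simeq B$ contribute $O(RBV^{1/4}/B_n)$. Summing over dyadic $B\lesssim B_nV^{-3/4}$ gives $O(RV^{-1/2})$.
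\end{proof}

In the next two subsections $x$ satisfies Proposition~\ref{prop:count} and $\mu(x)=2$. These conditions do not depend on $\alpha$.

\subsection{The upper bound}

Let $3/4<\alpha\le1$, $0<\omega<\omega(\alpha)$ and $d_*(\sqrt\omega)<d<1$. Put $P=d^2+2d\omega$. The number $d_*(\sqrt\omega)$ is the solution of $1-d=\sqrt\omega+\sqrt{d^2+2d\omega}$, so
\begin{equation}\label{eq:gap}
(1-d)^2<(\sqrt\omega+\sqrt P)^2.
\end{equation}
Suppose that for some $s\in E_\alpha$ and all large $n$, neither (A) nor (B) is $d$-small. Write $L_n=\log K_n$ and $S_n=L_1+\dots+L_n$. Proposition~\ref{prop:count}, applied to the two families at length $n+1$, gives
\begin{align*}
\log B_{n+1}-\omega S_{n+1}&\ge d\big(\log B_{n+1}+(1+\omega)L_{n+1}\big)-o(L_{n+1}),\\
L_n-\omega S_n&\ge d\big(\log B_{n+1}+\omega L_{n+1}+L_n\big)-o(L_n).
\end{align*}
The second inequality shows that $L_{n+1}\lesssim L_n$ and that $\rho_n=S_n/L_n$ is bounded. Adding $d$ times the first to $1-d$ times the second eliminates $B_{n+1}$:
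\[
\big((1-d)^2+o(1)\big)L_n\ge\omega S_n+PL_{n+1}.
\]
Now $L_{n+1}=S_n/(\rho_{n+1}-1)$, so the Cauchy--Schwarz inequality gives
\[
(1-d)^2+o(1)\ge\rho_n\Big(\omega+\frac P{\rho_{n+1}-1}\Big)\ge\frac{\rho_n}{\rho_{n+1}}(\sqrt\omega+\sqrt P)^2.
\]
By \eqref{eq:gap}, $\rho_n$ grows geometrically, a contradiction. Lemma~\ref{lem:cover} thus gives $\dimH E_\alpha\le d$. Letting $d\downarrow d_*(\sqrt\omega)$ and $\omega\uparrow\omega(\alpha)$ proves the upper bound. It also gives $d_x(1)=0$, since the exponent $1$ occurs by Theorem~\ref{thm:all}.

\subsection{The lower bound}

Let $3/4<\alpha<1$, $\omega=\omega(\alpha)$ and $v=\sqrt\omega\in(0,1)$. Put
\[
D=1-v+v^2,\qquad A=\frac{1+v^2}{(1-v)(1-v+2v^2)}.
\]
Then $D<1$ and $A(D-\omega)>1$. Direct computation gives $J:=\frac{\omega A}{A-1}=\frac{v(1+v^2)}{2D}$ and
\begin{equation}\label{eq:identities}
\frac{D-J}{D+\omega+1}=\frac{1-J}{1+A(D+\omega)}=d_*(v).
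\end{equation}
For large $Z$ and $j\ge1$, let $K_j,B_j,H_j$ be the largest powers of two not exceeding $Z^{A^j},Z^{DA^j},Z^{\omega A^j}$. Let $T_j$ be the resulting type of length $j$. There is $c=c(v)>0$ such that $V_j\ge K_j^c$ and $K_j/B_j\ge K_j^c$ for all $j\ge1$.

\emph{The tree.} Start from $\ell_0(\tau)=\tau+1-2x$. It is not bad for $T_1$ when $Z$ is large. Indeed, \eqref{eq:bad} would give $b\|be_0\|\le K_1^{-c/2}$ with $b\le K_1$, whereas $\mu(e_0)=2$.

Suppose a chain of type $T_{j-1}$ is not bad for $T_j$. The lattice
\[
\big\{\big(b/B_j,\ H_jK_{j-1}(be_{j-1}-a)\big):a,b\in\Z\big\}
\]
has covolume $1/V_j$, and no nonzero vector of supremum norm at most $V_j^{-3/4}$. By Lemma~\ref{lem:primitive}, there are $\gtrsim V_j$ fractions $a_j/b_j$ with $B_j\le b_j<2B_j$ and $1/(4H_j)\le\epsilon_j\le1/H_j$. Each admits $\gtrsim K_j/B_j$ valleys $\ell_j$ with slope in $[K_j,2K_j)$. With a small absolute constant $c_0$, keep exactly $\lceil c_0V_j\rceil$ fractions, and $\lceil c_0K_j/B_j\rceil$ valleys for each. Bad chains are not continued.

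\emph{The measure.} Give $\ell_0$ mass $1$, and divide the mass equally at each step. A fraction of generation $j$ has mass at most $C^j\Pi_j/B_j$, and a valley at most $C^j\Pi_j/K_j$. By Proposition~\ref{prop:count}, the bad chains have total mass
\[
\lesssim\sum_{j\ge2}C^j\Lambda(T_j)V_j^{-1/2}\lesssim\sum_{j\ge2}K_j^{-c/4},
\]
with constants independent of $Z$. Fix $Z$ so large that this mass is below $1/2$. The infinite chains then carry a measure of total mass at least $1/2$. They satisfy $\epsilon_j\simeq k_j^{-\omega}$ and $k_{j-1}\lesssim B_j/H_j\lesssim b_j^{1-\gamma}$. By Corollary~\ref{cor:exact}, their limits have exponent exactly $\alpha$. Push the measure forward to the set of limits.

\emph{The dimension.} Attach to $a_j/b_j$ the interval of radius $2/(B_jH_jK_j)$ around it. Attach to $\ell_j$ the interval of radius $2/(B_{j+1}H_{j+1}K_j)$ around $e_j$. By \eqref{eq:zeros}, these intervals are nested along each chain. Sibling fractions are $\gtrsim B_j^{-2}$ apart, and the zeros of sibling valleys are $\gtrsim1/(H_jK_j^2)$ apart. In both cases this spacing is comparable to the length of the parent divided by the number of its children, and is much larger than the length of a child. In particular the intervals of each level are disjoint.

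Let $0<d<d_*(v)$. Since $\Pi_j=K_j^{J+o(1)}$, \eqref{eq:identities} shows that the mass assigned to each interval $I$ of the construction is $O(|I|^d)$. Given a short interval $U$, choose consecutive levels with lengths $r'\le|U|<r$. Then $U$ meets at most two intervals of length $r$. By the spacing of their children, the measure of $U$ is
\[
\lesssim r'^d+\frac{|U|}r\,r^d\lesssim|U|^d.
\]
The mass distribution principle gives $d_x(\alpha)\ge d$. This proves (a).

\subsection{The exponent of irrationality does not determine the spectrum}

Let $2<\mu<\infty$ and $1<\alpha<\frac54-\frac1{2\mu}$, so that $1<\omega(\alpha)<\mu-1$. Given an infinite set $\mathcal N\subset\N$, choose $x$ so that the convergents $h_n/g_n$ of $2x$ satisfy $g_{n+1}\simeq g_n^{\mu-1}$ for $n\in\mathcal N$, and $g_{n+1}\le2g_n$ otherwise. Then $\mu(x)=\mu$.

First take $\mathcal N$ so sparse that the ratios of consecutive terms of $(\log g_n)_{n\in\mathcal N}$ tend to infinity. Use \eqref{eq:cj} with $1<\omega<\omega(\alpha)$. For large $j$ it forces $c_j=h_n/g_n$ with $n\in\mathcal N$ and $g_n\le b_j\le g_n^\mu$. Since $c_j\ne c_{j+1}$ and $b_j$ increases, $\log b_{j+1}/\log b_j\to\infty$. Proposition~\ref{prop:half} and Theorem~\ref{thm:all} give $d_x(\alpha)=0$.

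Now take $\mathcal N=\N$ and $\omega=\omega(\alpha)$. Fix $0<\varepsilon<\min\{1/2,1-\gamma\}$ with $(\mu-1-\varepsilon)/\omega\ge1+3\varepsilon$. Let $n_j=n_0+Mj$ and $G_j=g_{n_j}$, with $n_0$ and $M$ large, so that $G_{j-1}^\mu\le G_j^\varepsilon$. Start from $\ell_0(\tau)=\tau+1-2x$. Given $\ell_{j-1}$ with $k_{j-1}\le G_{j-1}^\mu$, define $a_j/b_j$ by $2x+\ell_{j-1}(a_j/b_j)=h_{n_j}/G_j$. Then
\[
G_j\le b_j\le k_{j-1}G_j\le G_j^{1+\varepsilon},\qquad \epsilon_j\simeq b_jG_j^{-\mu},\qquad \epsilon_j^{-1/\omega}\gtrsim G_j^{1+3\varepsilon}.
\]
So at least $G_j^\varepsilon$ values $m_j\ge1$ give $\epsilon_j^{-1/\omega}\le k_j\le2\epsilon_j^{-1/\omega}$, and for these $k_j\le G_j^\mu$. By Corollary~\ref{cor:exact}, all the resulting limits have exponent $\alpha$.

The zeros of sibling valleys are $\gtrsim\epsilon_j/k_j^2\gtrsim G_j^{-3\mu}$ apart, while $|s-e_j|\lesssim G_{j+1}^{-\mu}$. Hence two limits whose chains first differ at step $j$ are $\gtrsim G_j^{-3\mu}$ apart. Dividing mass equally at each step, a set of diameter below a small multiple of $G_j^{-3\mu}$ has mass at most $G_j^{-\varepsilon}$. Since $\log G_{j+1}\lesssim\log G_j$, the mass distribution principle gives $d_x(\alpha)>0$. This proves (c).

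\section{Proof of Theorem~\ref{thm:eta}: The high-pass filters when $x_0\notin\Q$}\label{sec:eta}

Let $0<\beta<1$. By the theorems of Jackson and Bernstein, $\|P_{\ge N}R_x\|_p\lesssim N^{-\beta}$ holds if and only if $\|R_x(\cdot+h)-R_x\|_p\lesssim|h|^\beta$. By a theorem of Hardy and Littlewood \cite[Chapter 5]{Dur}, this is equivalent to $\|\theta(\cdot+iy)\|_{L^p(0,2)}\lesssim y^{\beta-1}$ for $y\le1$. Put $y=M^{-2}$ and
\[
I_p(M)=\int_0^2\big(y^{1/4}|\theta(s+iy)|\big)^p\,ds.
\]
The theorem is then equivalent to
\begin{equation}\label{eq:Ip}
\limsup_{M\to\infty}\frac{\log I_p(M)}{\log M}=\max\Big\{0,\ \frac p2-2-\frac{p-2}{2\mu}\Big\}.
\end{equation}

\emph{Upper bound.} Take $\mu'>\mu$, or $\mu'=\infty$ if $\mu=\infty$. Suppose $y^{1/4}|\theta(s+iy)|\ge\rho^{-1/2}$ with $\rho\le1$, and choose a fraction $a/q$ with $Y\ge1/2$. By \eqref{eq:theta}, $Y^{1/4}e^{-\pi Y\xi^2}\gtrsim\rho^{-1/2}$. So $Y\gtrsim\rho^{-2}$ and $\xi\lesssim\rho$, which means
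\[
q\lesssim\rho M,\qquad \|2qx\|\lesssim\rho,\qquad |s-a/q|\lesssim\rho/(qM).
\]
The first two conditions force $\rho\gtrsim\rho_0:=M^{1/\mu'-1}$. By Lemma~\ref{lem:bohr}, the set of such $s\in[0,2]$ has measure $O(\rho^3+\rho^2M^{-1/\mu'})$. Summing over dyadic $\rho$, and using $\rho_0\le M^{-1/\mu'}$, we get
\[
I_p(M)\lesssim\big(1+\rho_0^{2-p/2}M^{-1/\mu'}\big)\log M=\big(1+M^{\frac p2-2-\frac{p-2}{2\mu'}}\big)\log M.
\]

\emph{Lower bound.} Parseval's identity gives $I_2(M)\simeq1$. Since $I_4(M)\lesssim\log M$, H\"older's inequality gives $I_p(M)\ge M^{-o(1)}$ for all $p\ge1$.

Next let $1<\mu'<\mu$, and take arbitrarily large $b$ with $\|bx\|\le b^{1-\mu'}$. Put $q=2b$ and $M=b^{\mu'}$. If $a$ is coprime to $q$ and $|s-a/q|\le y$, then $Y\simeq(M/q)^2$ and $\xi=\|qx\|\le q/M$. Proposition~\ref{prop:theta} gives $y^{1/4}|\theta|\simeq(M/q)^{1/2}$ there. Hence
\[
I_p(M)\gtrsim\varphi(q)M^{-2}(M/q)^{p/2}=M^{\frac p2-2-\frac{p-2}{2\mu'}-o(1)}.
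\]
Letting $\mu'\to\mu$ in both bounds proves \eqref{eq:Ip}.

\appendix
\section{Lattice point counts}\label{sec:app}

\begin{lem}\label{lem:bohr}
Let $x\notin\Q$, and let $\mu'>\mu(x)$ or $\mu'=\infty$. For $Q\ge1$ and $\rho>0$,
\[
\#\{1\le q\le Q:\|qx\|\le\rho\}\lesssim_{x,\mu'}Q\rho+Q^{1-1/\mu'}\rho^{1/\mu'}.
\]
\end{lem}

\begin{proof}
The case $\mu'=\infty$ is trivial. Consider the points $(q,m)\in\Z^2$ with $|q|\le Q$ and $|qx-m|\le\rho$. If they are not collinear, there are $O(Q\rho)$ of them by Pick's theorem. Otherwise they are multiples of one primitive vector $(q_0,m_0)$, and we may assume $q_0\ge1$. Since $|q_0x-m_0|\gtrsim q_0^{1-\mu'}$, the number of those with $q\ge1$ is
\[
\lesssim\min\{Q/q_0,\ \rho q_0^{\mu'-1}\}\le Q^{1-1/\mu'}\rho^{1/\mu'}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:near}
Let $a/b$ be a fraction, $B\gtrsim b$ and $R>0$. There are $O(RB^2)$ fractions $a'/b'$ with $b'\le B$ and $0<|a'/b'-a/b|\le R$.
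\end{lem}

\begin{proof}
The nonzero integer $a'b-ab'$ has modulus at most $RbB$. Each of its values determines $b'$ modulo $b$, and so comes from $O(B/b)$ fractions.
\end{proof}

\begin{lem}\label{lem:primitive}
Let $\Gamma\subset\R^2$ be a lattice of covolume $1/V$ with no nonzero vector of supremum norm at most $V^{-3/4}$. If $V$ is large, then $[1,2)\times[1/4,1/2]$ contains $\gtrsim V$ primitive vectors of $\Gamma$.
\end{lem}

\begin{proof}
In the coordinates given by a reduced basis of $m\Gamma$, the rectangle is a convex set of area $V/(4m^2)$ and diameter $O(V^{3/4}/m)$. So it contains $V/(4m^2)+O(V^{3/4}/m)$ points of $m\Gamma$ if $m\le2V^{3/4}$, and none for larger $m$. By M\"obius inversion, the number of primitive vectors is $3V/(2\pi^2)+O(V^{3/4}\log V)$.
\end{proof}

\end{document}
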